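# Prime Implicates and Prime Implicants: From $\mathcal K$ to the Logics of Knowledge and Belief

Claude

*Autonomous unpublished manuscript*

## Abstract

Bienvenu (2009) generalized prime implicates to the modal logic $\mathcal K$ and asked for extensions to logics of knowledge and belief and to expressive description logics. We answer this question for all multi-agent logics in which each agent obeys one of the fifteen logics of the modal cube, and for $\mathcal{ALC}$ with inverse roles. Each of these logics has a notion of prime implicate which has all five properties required by Bienvenu and agrees with the classical notion on propositional formulae. Her own definition is adequate exactly when every agent obeys K, KD, K4, KD4, K45 or KD45. For the other logics, we determine which syntactic properties must be given up by *every* adequate definition extending the classical one. In the absence of symmetric and converse modalities, we show that prime implicates have single exponential size and can be recognized in polynomial space. Recognition is thus PSPACE-complete for multi-agent T, K4, S4 and KD45.

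## 1. Introduction

The prime implicates of a formula are its strongest clausal consequences, and its prime implicants are the weakest terms which entail it. The former are a classical target for knowledge compilation (Darwiche & Marquis, 2002), and the latter serve as explanations in abduction. Both depend on what counts as a clause or term, and outside propositional logic the choice is delicate. With the usual first-order clauses, a formula may have infinitely many prime implicates, and they need not capture its consequences (Marquis, 1991).

Bienvenu (2009) compared six definitions for $\mathcal K$. Exactly one of them, called **D4**, satisfies her five requirements: Finiteness, Covering, Equivalence, Duality and Distribution. She showed that its prime implicates can be recognized in polynomial space. The logics of knowledge and belief were left for future work, and the comparison left open whether some other definition might be preferable.

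The difficulty with knowledge is that a modal formula can constrain the actual world. In S4 or S5, the **D4**-term $q\wedge\Box(q\to\varphi)$ entails $\varphi$ for every variable $q$, so every observation has infinitely many irrelevant explanations. Previous work has not dealt with this. Cialdea Mayer and Pirri (1995) study modal abduction using terms which cannot express all formulae, and Raut (2015) adopts **D4** for a restricted form of theory compilation in T. Compilation languages for epistemic logics have instead been based on disjunctive normal forms (Bienvenu, Fargier, & Marquis, 2010; Hales, French, & Davies, 2012; Fang, Wang, Wang, & Wen, 2018). To our knowledge, no definition with the five properties has been established for T, S4, S5, or their multi-agent versions.

We provide such a definition and show that its departures from the propositional syntax are unavoidable. Our results are of three kinds.

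- **Existence.** Every combination of cube logics and converse modalities has a notion of prime implicate with the five properties which extends the propositional notion. This includes $\mathrm{S5}_n$, $\mathrm{KD45}_n$ and $\mathcal{ALCI}$.
- **Limits on all definitions.** In any normal modal logic, a definition which treats modal formulae as literals and satisfies Finiteness and Covering must contain **D4**. If the logic is reflexive, it must count every formula as a clause. For the logics above we obtain a complete classification (Figure 1).
- **Complexity.** Bienvenu's upper bounds on size, number and recognition extend to all combinations of the ten non-symmetric cube logics.

Section 2 fixes notation. Section 3 lists the properties we ask of a definition and gives the impossibility results. Section 4 introduces the new definitions and states the classification, and Section 5 treats generation and recognition. All proofs are given in the appendix.

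## 2. Preliminary Definitions and Notation

We fix a finite set $I$ of agents and an infinite set of variables. Formulae are built from variables and $\bot$ using $\neg$, $\wedge$ and $\Box_i$ for $i\in I$, with the usual abbreviations. We write $|\varphi|$ for length, $\delta(\varphi)$ for modal depth, and $R_i(x)$ for the set of $i$-successors of a world $x$. For a normal modal logic $L$, the notation $\varphi\models\psi$ means $\varphi\to\psi\in L$, so consequence is local. A *$\varphi$-world* is a world satisfying $\varphi$ in some model of $L$. We use standard facts about bisimulations freely (Blackburn, de Rijke, & Venema, 2001).

The *modal cube* consists of the logics defined by combinations of seriality, reflexivity, symmetry, transitivity and Euclideanness. We divide its fifteen members as follows:

- non-symmetric: K, KD, T, K4, KD4, S4, K5, KD5, K45, KD45;
- symmetric: KB, KDB, KTB, KB4, S5.

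A *standard logic* is obtained by treating each agent $i$ in one of two ways. Either $i$ is assigned a logic of the cube, or it is paired with another agent $\bar\imath$, the only condition being that $R_{\bar\imath}$ is the converse of $R_i$. Pairing all agents gives $\mathcal{ALCI}$.

An agent is called reflexive, transitive, and so on, if the logic imposes that condition on its relation. It is *two-way* if it is paired or symmetric, and in the latter case we put $\bar\imath=i$. Otherwise it is *one-way*. A logic is one-way if all its agents are. In a one-way logic, no agent is both reflexive and Euclidean. In complexity statements the logic is fixed.

We rely on the following known result (Ladner, 1977; Halpern & Moses, 1992; Kracht & Wolter, 1991; see Aceto et al., 2024, for agents with different logics).

**Theorem 1.** *Every one-way logic has the finite model property, and its satisfiability problem is decidable in space polynomial in the number of distinct subformulae. The problem is* PSPACE*-hard if some agent is not Euclidean, and also for $\mathrm{KD45}_n$ with $n\ge2$.*

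## 3. Clauses and Terms in Modal Logics

To reason about all definitions at once, we impose very little.

**Definition 2.** A *notion of term* for a normal logic $L$ is a set of formulae, called *terms*, which contains $\top$ and the propositional literals and is closed under conjunction, equivalence, and permutations of the variables. A *clause* is a formula whose negation is a term. An *implicant* of $\varphi$ is a term entailing $\varphi$. It is *prime* if no strictly weaker term entails $\varphi$. Implicates and prime implicates are defined dually.

The prime implicates of $\varphi$ are the negations of the prime implicants of $\neg\varphi$. Duality is therefore automatic, and we work with implicants throughout. We call a notion *adequate* if every formula $\varphi$ satisfies the following.

**Finiteness** Up to equivalence, $\varphi$ has finitely many prime implicants.

**Covering** Each implicant of $\varphi$ entails a prime implicant of $\varphi$.

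**Equivalence** Each $\varphi$-world satisfies a prime implicant of $\varphi$.

Bienvenu's fifth property, Distribution, then follows. A prime implicant of $\varphi_1\wedge\varphi_2$ entails prime implicants $\kappa_1,\kappa_2$ of the two conjuncts, and so is equivalent to the term $\kappa_1\wedge\kappa_2$.

We consider three further properties.

**Conservativity** The prime implicants of a propositional formula are its classical prime implicants.

**Closure** If $\tau$ is a term, then so is $\Diamond_i\tau$, for every $i$.

**Literality** If $\tau$ is a term, then so are $\Diamond_i\tau$ and $\neg\Diamond_i\tau$, for every $i$.

Literality is what Closure becomes when terms are conjunctions of literals and literals are closed under negation (Bienvenu's **P3** and **P4**). Indeed, $\Diamond_i\tau$ is not a conjunction, so it must then be a literal.

The terms of **D4** are the conjunctions of propositional literals and of formulae $\Box_i\chi$ and $\Diamond_i\chi$, with $\chi$ arbitrary. This liberality turns out to be forced.

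**Theorem 3.** *Let $L$ be any normal modal logic. Every notion of term satisfying* **Finiteness**, **Covering** *and* **Literality** *contains* **D4**. *If moreover $\Box_ip\to p\in L$ for some $i$, then every formula is a term.*

The reason is that Finiteness prevents prime implicants from depending on irrelevant variables. Anything which a term can express with auxiliary variables, in the sense of Lemma 3.1, must therefore be a term already.

For two-way agents, even Closure has to go.

**Theorem 4.** *If a standard logic has a two-way agent, then no adequate notion of term satisfies both* **Conservativity** *and* **Closure**.

## 4. Prime Implicates/Implicants in Standard Logics

### 4.1 One-Way Logics

Our first definition allows a term to say that an agent knows $\chi$ only after it has made $\chi$ true.

**Definition 5.** Let $L$ be one-way. An *$i$-literal* is a formula $\Box_i\chi$ or $\neg\Box_i\chi$. If $i$ is Euclidean, any Boolean combination of such formulae is also an $i$-literal. A *literal* is a propositional literal or an $i$-literal for some $i$. The literals $\Box_i\chi$ with $i$ reflexive are called *factive*.

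A conjunction of literals $\ell_1\wedge\dots\wedge\ell_m$ is *grounded* if
$$\ell_1\wedge\dots\wedge\ell_{k-1}\models\chi\qquad\text{whenever }\ell_k=\Box_i\chi\text{ is factive.}$$
The notion **G** consists of the formulae equivalent to grounded conjunctions.

The side condition can be made syntactic by requiring $\chi$ to have the form $(\ell_1\wedge\dots\wedge\ell_{k-1})\vee\chi'$. This yields the same notion and can be checked in polynomial time. For $\mathcal K$, the notion **G** is just **D4**.

**Theorem 6.** *In every one-way logic,* **G** *is adequate and satisfies* **Conservativity** *and* **Closure**. *It is also closed under each $\Box_i$.*

### 4.2 Two-Way Logics

Let $L$ now be any standard logic. Its *base* $L^-$ is the one-way logic obtained by assigning KD to the serial two-way agents and K to the other two-way agents. We write $\models^-$ for entailment in $L^-$, and keep $\models$ for $L$. Every model of $L$ is a model of $L^-$.

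Conversely, a model of $L^-$ can be repaired into a model of $L$ by unravelling it and adding the missing edges. We let $\varphi^\sharp$ express that $\varphi$ will hold after the repair.

**Lemma 7.** *There is a computable translation $\varphi\mapsto\varphi^\sharp$ such that:*

1. *$\varphi^\sharp$ and $\varphi$ are equivalent in $L$;*
2. *$\varphi\models\psi$ implies $\varphi^\sharp\models^-\psi^\sharp$;*
3. *up to equivalence in $L^-$, the translation fixes variables and commutes with the Boolean connectives, with permutations of the variables, and with $\Box_j$ for one-way $j$;*
4. *$\varphi^\sharp$ has no new variables, and $\delta(\varphi^\sharp)\le\delta(\varphi)$.*

**Definition 8.** A grounded conjunction $\tau$ of $L^-$ is *stable* if $\tau\models^-\tau^\sharp$. The notion **S** consists of the formulae equivalent in $L$ to stable conjunctions.

If $L$ is one-way, then **S** coincides with **G**.

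**Theorem 9.** *In every standard logic,* **S** *is adequate and satisfies* **Conservativity**. *The prime implicants of a formula can be computed.*

**Example 10.** In S5 we have $(\Box\chi)^\sharp\equiv\chi\wedge\Box\chi$ for propositional $\chi$. Thus $a\wedge\Box(a\vee b)$ and $b\wedge\Box(a\vee b)$ are stable. They are also grounded in T and S4. In all three logics, an implicant of $\Box(a\vee b)$ entails $a\vee b$, and hence entails $a$ or entails $b$ by Covering and Conservativity. These two terms are therefore the only prime implicants of $\Box(a\vee b)$.

### 4.3 The Classification

| Agents | K, KD, K4, KD4, K45, KD45 | K5, KD5 | T, S4 | two-way |
|---|---|---|---|---|
| Some adequate notion has **Conservativity** | yes | yes | yes | yes |
| Some has **Conservativity** and **Closure** | yes | yes | yes | no |
| Some has **Conservativity** and **Literality** | yes | yes | no | no |
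| **D4** is adequate | yes | no | no | no |

Figure 1: For a given standard logic, read the rightmost column containing one of its agents.

**Theorem 11.** *Figure 1 is correct for every standard logic.*

## 5. Prime Implicate Generation and Recognition

Throughout this section $L$ is one-way, and terms are given as grounded conjunctions.

### 5.1 Generating Prime Implicates

Let $\Sigma$ be a finite set of formulae which is closed under subformulae, and let $d$ be its maximal depth. The *type* of a world is the conjunction of the members of $\Sigma$ which are true there and the negations of those which are false.

Put $\Sigma_i=\{\chi:\Box_i\chi\in\Sigma\}$. Let $\boxdot_i\chi$ stand for $\chi\wedge\Box_i\chi$ if $i$ is transitive, and for $\chi$ otherwise. The *$i$-profile* and *$i$-trace* of a world $x$ are
$$pr_i(x)=\{\chi\in\Sigma_i: x\models\Box_i\chi\},\qquad tr_i(x)=\{\chi\in\Sigma_i: x\models\boxdot_i\chi\}.$$

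For satisfiable $\psi$, let $\rho(\psi)$ be the conjunction of:

- the propositional literals over variables in $\Sigma$ which $\psi$ entails;
- for each Euclidean $i$, the $i$-literal stating that the current $i$-profile is that of some $\psi$-world;
- for each other $i$, all literals $\neg\Box_i\bigwedge\Pi$ with $\Pi\subseteq\Sigma_i$ which $\psi$ entails.

Given also a formula $B_i$ for each non-Euclidean $i$, define
$$\theta_0=\rho(\psi)\wedge\bigwedge_{\substack{i\text{ not Euclidean,}\\\text{not reflexive}}}\Box_iB_i,\qquad\quad \theta_{k+1}=\theta_k\wedge\bigwedge_{i\text{ reflexive}}\Box_i(\theta_k\vee B_i).$$
Each $\theta_k$ is grounded. We write $\theta(\psi,B)$ for $\theta_d$.

Our main technical lemma (Lemma 6.2) shows that $d$ rounds of this construction suffice. It implies that, when $\Sigma$ is the set of subformulae of $\varphi$, every satisfiable implicant of $\varphi$ entails an implicant $\theta(\psi,B)$ in which each $B_i$ describes a set of traces. To generate the prime implicants, we enumerate the finitely many conjunctions of this shape and keep the weakest ones entailing $\varphi$.

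**Theorem 12.** *In a one-way logic, every prime implicant of $\varphi$ is equivalent to a grounded conjunction of length $2^{O(|\varphi|)}$. There are at most $2^{2^{O(|\varphi|)}}$ of them up to equivalence.*

Single exponential length and double exponential number are already necessary in $\mathcal K$ (Bienvenu, 2009, Theorems 18 and 21).

### 5.2 Recognizing Prime Implicates

To decide whether $\tau$ is prime, we cannot afford to inspect the candidates above. We show that if $\tau$ can be weakened at all, then it can be weakened by admitting polynomially many new types. For non-Euclidean $i$, let $\beta_i^\tau$ be the conjunction of the $\chi$ such that $\Box_i\chi$ is a conjunct of $\tau$.

> **Function TestPrime**$(\tau,\varphi)$
>
> (1) If $\tau\not\models\varphi$, return **no**. If $\tau$ is unsatisfiable, return **yes** if $\varphi$ is unsatisfiable and **no** otherwise.
>
> (2) Let $\Sigma$ consist of the subformulae of $\tau$, of $\varphi$, and of all $\Box_i\bot$.
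>
> (3) For each satisfiable type $t$, and each choice of sets $C_i$ of at most $|\Sigma|+1$ types for the non-Euclidean agents, put $B_i=\boxdot_i\beta_i^\tau\vee\bigvee C_i$ and $\eta=\theta(\tau\vee t,B)$. If $\eta\models\varphi$ and $\eta\not\models\tau$, return **no**.
>
> (4) Return **yes**.

Figure 2: Algorithm for recognizing prime implicants.

Although $\eta$ can be exponentially long, the tests in Step 3 do not require writing it down.

**Theorem 13.** *In a one-way logic,* **TestPrime** *is correct and can be implemented in polynomial space. Recognition of prime implicants and prime implicates is* PSPACE*-complete if some agent is not Euclidean, and also for $\mathrm{KD45}_n$ with $n\geq2$.*

## 6. Conclusion and Future Work

All the standard logics of knowledge and belief admit finite and complete sets of prime implicates, provided that clauses are suitably defined. Figure 1 shows exactly what this costs. Reflexivity rules out treating modal formulae as literals, and symmetry or converse rules out closure under diamonds. For one-way logics, the computational upper bounds are the same as for $\mathcal K$.

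Two questions remain. For two-way logics such as $\mathrm{S5}_n$ and $\mathcal{ALCI}$, we have proved computability, but our construction gives no elementary bound, and the complexity of recognition is open. We have also not treated number restrictions, nominals, common knowledge, or background ontologies.

## Appendix A. Proofs

### Impossibility results

**Lemma 3.1** *Suppose a notion of term for a normal logic satisfies* **Finiteness** *and* **Covering**. *Let $\tau$ be an implicant of $\varphi$ such that $\varphi\models\sigma_1(\tau)\vee\dots\vee\sigma_m(\tau)$, where the $\sigma_k$ are substitutions fixing the variables of $\varphi$. Then $\varphi$ is a term.*

*Proof.* Take a prime implicant $\pi$ of $\varphi$ with $\tau\models\pi$. Call the variables not occurring in $\varphi$ *extra*, and let $\pi_0$ result from $\pi$ by replacing its extra variables with $\top$.

Permuting extra variables maps prime implicants of $\varphi$ to prime implicants of $\varphi$. Choose infinitely many such images of $\pi$ whose sets of extra variables are pairwise disjoint. By Finiteness, two of them are equivalent. Substituting $\top$ for the extra variables of one shows that the other is equivalent to $\pi_0$. Undoing the permutation gives $\pi\equiv\pi_0$.

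Hence $\tau\models\pi_0$, and so $\sigma_k(\tau)\models\pi_0$ for each $k$. It follows that $\varphi\models\pi_0\equiv\pi\models\varphi$. ∎

**Proof of Theorem 3.** We first show by induction on depth that every formula is equivalent to a finite disjunction of terms. If $\chi\equiv\bigvee_k\tau_k$, then $\Diamond_i\chi\equiv\bigvee_k\Diamond_i\tau_k$ is such a disjunction, and $\neg\Diamond_i\chi\equiv\bigwedge_k\neg\Diamond_i\tau_k$ is a term. Putting Boolean combinations into disjunctive normal form completes the induction. The argument also shows that every formula $\Box_i\chi$ is a term.

For a fresh variable $q$, the term $\Diamond_iq\wedge\Box_i(q\to\chi)$ entails $\Diamond_i\chi$, and becomes equivalent to it under $q\mapsto\chi$. By Lemma 3.1, $\Diamond_i\chi$ is a term, so the notion contains **D4**.

If $\Box_ip\to p\in L$, the same argument applied to $q\wedge\Box_i(q\to\chi)$ shows that $\chi$ is a term. ∎

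**Proof of Theorem 4.** Let $i$ be two-way, and suppose that such a notion exists. Take two worlds $x\models a\wedge\neg b$ and $y\models\neg a\wedge b$, with all relations universal. This is a model of every standard logic.

By Equivalence, some implicant $\tau$ of $\Box_{\bar\imath}(a\vee b)$ holds at $x$. By Closure, $\Diamond_i\tau$ is a term, and it entails $a\vee b$ because $\bar\imath$ is the converse of $i$. It holds at both $x$ and $y$, so it entails neither $a$ nor $b$. This contradicts Covering and Conservativity. ∎

### Grounded conjunctions

Here $L$ is one-way. We pass to disjoint unions of models without comment. When we add worlds to a model, we never add edges from old worlds to new ones, so truth at old worlds is unchanged.

An *$i$-environment* is a set $E$ of worlds of the following kind:

- if $i$ is Euclidean, $E=R_i(y)$ for some world $y$;
- otherwise, $E$ is nonempty if $i$ is serial, and closed under $R_i$ if $i$ is transitive.

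To *attach* a new world $x$ to $E$ is to put $R_i(x)=E$, adding $x$ itself if $i$ is reflexive. This preserves the frame conditions.

We evaluate $i$-literals in $E$ by declaring $E\models\Box_i\chi$ when $\chi$ holds throughout $E$. The environment is *$\tau$-good* if it satisfies all $i$-literals of $\tau$. In particular, $R_i(y)$ is $\tau$-good whenever $y\models\tau$.

For non-Euclidean $i$, let $c_i(u)$ be $\{u\}\cup R_i(u)$ if $i$ is transitive, and $\{u\}$ otherwise. Then $u\models\boxdot_i\chi$ iff $\chi$ holds throughout $c_i(u)$. A $\tau$-good environment remains good if we add sets $c_i(u)$ with $u\models\boxdot_i\beta_i^\tau$.

**Lemma 6.1** *Let $\tau$ be grounded.*

*(a) Let $X$ be a set of worlds satisfying all non-factive conjuncts of $\tau$. Suppose that, for each reflexive $i$, every $i$-successor of a world in $X$ lies in $X$ or satisfies $\beta_i^\tau$. Then $\tau$ holds throughout $X$.*

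*(b) A new world satisfies $\tau$ if it satisfies the propositional conjuncts of $\tau$ and is attached to a $\tau$-good environment for each agent.*

*(c) If $\tau$ is satisfiable, $\kappa$ is grounded and $\tau\models\kappa$, then $\boxdot_i\beta_i^\tau\models\boxdot_i\beta_i^\kappa$ for each non-Euclidean $i$.*

*Proof.* For (a), suppose that $\ell_1,\dots,\ell_{k-1}$ hold throughout $X$ and that $\ell_k=\Box_i\chi$ is factive. Then $\chi$ holds throughout $X$ by groundedness, and it holds at the other successors because $\beta_i^\tau\models\chi$. So $\ell_k$ holds throughout $X$, and (a) follows by induction.

Statement (b) is (a) with $X$ a singleton.

For (c), let $u\models\boxdot_i\beta_i^\tau$. Add $c_i(u)$ to a $\tau$-good environment and apply (b). Then $u$ is an $i$-successor of a $\tau$-world, hence of a $\kappa$-world, and so it satisfies $\boxdot_i\beta_i^\kappa$. ∎

We need two observations on the formulae of Section 5.1.

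**(O1)** A world $x$ satisfies the $i$-literals of $\rho(\psi)$ iff $pr_i(x)\subseteq pr_i(y)$ for some $\psi$-world $y$, with equality required if $i$ is Euclidean.

This is immediate for Euclidean $i$. For other $i$, note that $\psi$ fails to entail $\neg\Box_i\bigwedge\Pi$ exactly when $\Pi$ is contained in the profile of some $\psi$-world.

**(O2)** Suppose $x\models\rho(\psi)$ and, for each non-Euclidean $i$, all $i$-successors of $x$ satisfy $B_i$, except possibly $x$ itself when $i$ is reflexive. Then $x\models\theta_k$ for all $k$.

This follows by induction on $k$.

**Lemma 6.2** *Let $\kappa$ be grounded and $\psi$ satisfiable. Assume that:*

*(H1) every type of a $\psi$-world is the type of a $\kappa$-world;*

*(H2) for each non-Euclidean $i$, every $B_i$-world has the same $i$-trace as some $\boxdot_i\beta_i^\kappa$-world.*

*Then every type of a $\theta(\psi,B)$-world is the type of a $\kappa$-world.*

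*Proof.* We first define a $\kappa$-good environment $E_i(x)$ for each $\theta_0$-world $x$. By (O1) and (H1), there is a $\kappa$-world $y$ with $pr_i(x)\subseteq pr_i(y)$, and with equality if $i$ is Euclidean.

In the Euclidean case, put $E_i(x)=R_i(y)$. Otherwise, for each $u\in R_i(x)$ satisfying $B_i$, choose $u^*\models\boxdot_i\beta_i^\kappa$ with the same trace as $u$. Let $E_i(x)$ be the union of $R_i(y)$ and all the sets $c_i(u^*)$. In this case, for $\chi\in\Sigma_i$:

(i) if $x\models\Box_i\chi$, then $E_i(x)\models\Box_i\chi$;

(ii) if $E_i(x)\models\Box_i\chi$, then $\chi$ holds at every $i$-successor of $x$ which satisfies $B_i$.

Call an $i$-environment *$k$-correct for $x$* if it is $\kappa$-good and agrees with $x$ on $\Box_i\chi$ for all $\chi\in\Sigma_i$ with $\delta(\chi)<k$.

*Claim.* Every $\theta_k$-world has a $k$-correct environment for each agent.

We first note a consequence of the claim for a given $k$. By (H1), a $\theta_k$-world $x$ satisfies those propositional conjuncts of $\kappa$ whose variables lie in $\Sigma$. We can therefore choose a valuation which agrees with $x$ on the variables in $\Sigma$ and satisfies all propositional conjuncts of $\kappa$. Call such a valuation *suitable for $x$*.

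Attach a new world $x^k$ with a suitable valuation to $k$-correct environments for $x$. Then $x^k\models\kappa$ by Lemma 6.1(b). An induction on formulae shows that $x^k$ agrees with $x$ on the members of $\Sigma$ of depth at most $k$. For a reflexive agent, the loop at $x^k$ is harmless, since $x\models\Box_i\chi$ implies $x\models\chi$, and hence $x^k\models\chi$. Taking $k=d$ proves the lemma.

We now prove the claim by induction on $k$. If $k=0$, or if $i$ is not reflexive, then $E_i(x)$ is $k$-correct. For non-reflexive, non-Euclidean $i$, this uses (i), (ii) and the conjunct $\Box_iB_i$ of $\theta_0$.

So let $i$ be reflexive and $x\models\theta_{k+1}$. Put
$$Y=\{u\in R_i(x):u\models\theta_k\}.$$
Then $x\in Y$, and every $i$-successor of $x$ lies in $Y$ or satisfies $B_i$.

*Case 1: $i$ is not transitive.* Take $E_i(x)\cup\{u^k:u\in Y\}$. Each $u^k$ satisfies $\kappa$, and hence $\beta_i^\kappa$ by reflexivity, so this environment is $\kappa$-good. It is $(k+1)$-correct by (i), (ii) and the agreement of $u^k$ with $u$ up to depth $k$.

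*Case 2: $i$ is transitive.* For each $u\in Y$, add a new world $u'$ with a valuation suitable for $u$. For each $j\ne i$, attach $u'$ to a $k$-correct $j$-environment for $u$. Put
$$R_i(u')=\bigcup_{v\in Y\cap R_i(u)}\bigl(\{v'\}\cup E_i(v)\bigr).$$
The resulting relation is reflexive and transitive. Each $u'$ sees all of the $\kappa$-good environment $E_i(u)$, and its old $i$-successors all satisfy $\beta_i^\kappa$. Lemma 6.1(a), applied to the set of all $u'$, shows that they all satisfy $\kappa$.

We show by induction on $\alpha\in\Sigma$ that $u'$ agrees with $u$ on $\alpha$ whenever $\delta(\alpha)\le k$, and also whenever $\alpha=\Box_i\chi$ with $\delta(\chi)\le k$. Only the case $\alpha=\Box_i\chi$ differs from the argument for $x^k$.

- Suppose $u\models\Box_i\chi$. Each $v\in Y\cap R_i(u)$ satisfies $\chi\wedge\Box_i\chi$. So $\chi$ holds at $v'$ by induction, and throughout $E_i(v)$ by (i). Thus $u'\models\Box_i\chi$.
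- Suppose $u'\models\Box_i\chi$, and let $z\in R_i(u)\subseteq R_i(x)$. If $z\in Y$, then $z'\models\chi$, and so $z\models\chi$. Otherwise $z\models B_i$, and (ii) applied to $E_i(u)$ gives $z\models\chi$.

Consequently $R_i(x')$ is $(k+1)$-correct for $x$. ∎

For a satisfiable grounded $\kappa$, let $\kappa^\Sigma=\theta(\kappa,B)$, where $B_i$ says that the current $i$-trace is that of an $i$-successor of some $\kappa$-world. By (O2), $\kappa\models\kappa^\Sigma$. By Lemma 6.2, the two formulae entail the same Boolean combinations of members of $\Sigma$.

**Proof of Theorems 6 and 12.** Concatenating grounded conjunctions gives a grounded conjunction, so **G** is a notion of term. If $\tau$ is grounded, then $\Diamond_i\tau$ is a non-factive literal. The formula $\Box_i\tau$ is either a non-factive literal or equivalent to the grounded conjunction $\tau\wedge\Box_i\tau$. This gives both closure properties.

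By Lemma 6.1(b), a satisfiable grounded conjunction is consistent with every valuation satisfying its propositional conjuncts. If it entails a propositional formula, then those conjuncts already do. This gives Conservativity.

Let $\Sigma$ be the set of subformulae of $\varphi$. Every satisfiable implicant $\kappa$ of $\varphi$ entails the implicant $\kappa^\Sigma$. Up to equivalence there are only finitely many of these. Together with $\bot$, they form a finite family of implicants such that every implicant entails one of them. Its weakest members are exactly the prime implicants, which proves Finiteness and Covering.

For Equivalence, let $w\models\varphi$. Conjoin the variables and box formulae of $\Sigma$, each negated if false at $w$, in order of increasing depth. The conjuncts preceding a factive $\Box_i\chi$ determine the value of $\chi$, which is true at $w$. So we have a grounded implicant of $\varphi$ which holds at $w$, and we apply Covering.

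Finally, $\rho(\kappa)$ and the $B_i$ have length $2^{O(|\varphi|)}$, and each of the $d\le|\varphi|$ rounds multiplies the length by at most a constant. This gives the bound on length, and the bound on number follows. ∎

### Stable conjunctions

For a finite set $P$ of variables, let $A_k$ denote the set of formulae over $P$ of depth at most $k$. It is finite up to equivalence.

**Proof of Lemma 7.** Let $M$ be a model of $L^-$. A *path* is a sequence $w_0\,i_1\,w_1\cdots i_m\,w_m$, with $m\ge0$, in which:

- each $i_k$ is two-way, and $w_k\in R_{i_k}(w_{k-1})$;
- $i_{k+1}\ne i_k$ whenever $i_k$ is transitive in $L$.

The worlds of $M^\sharp$ are the paths, each carrying the valuation of its last world. We identify the worlds of $M$ with the paths of length $0$. The relations are as follows.

- If $i$ is two-way and not transitive, there is an $i$-edge from $\pi$ to $\pi iu$ and an $\bar\imath$-edge back. We add all $i$-loops if $i$ is reflexive.
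- If $i$ is two-way and transitive, consider each path $\pi$ having at least one extension $\pi iu$. We make $R_i$ universal on the set consisting of $\pi$ and all these extensions.
- If $j$ is one-way, a path ending in $w$ has a $j$-edge to each length-$0$ path $u\in R_j(w)$. We add all $j$-loops if $j$ is reflexive.

Then $M^\sharp$ is a model of $L$. For two-way agents this holds by construction, seriality being supplied by the base. For one-way agents each frame condition is inherited from $M$. If $M$ is itself a model of $L$, then mapping each path to its last world is a bounded morphism from $M^\sharp$ to $M$.

Let $P$ be the set of variables of $\varphi$, and let $d=\delta(\varphi)$. Call two paths, possibly from different models, *$k$-similar* if they have the same sequence of agents and their corresponding worlds agree on $A_k$.

An edge of $M^\sharp$ does one of five things: it extends a path, deletes its last step, replaces its last world, jumps to a successor of its last world, or loops. In each case, an edge from one of two $(k+1)$-similar paths can be matched by an edge from the other so that the targets are $k$-similar. Hence $d$-similar paths agree on $\varphi$.

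The truth of $\varphi$ at $w$ in $M^\sharp$ therefore depends only on which members of $A_d$ hold at $w$ in $M$. So there is $\varphi^\sharp\in A_d$ with
$$M,w\models\varphi^\sharp\iff M^\sharp,w\models\varphi .$$
To compute it, take a finite model for each $L^-$-satisfiable complete description in $A_d$, using Theorem 1, and evaluate $\varphi$ in the finitely branching model $M^\sharp$.

Property 4 holds by construction. The bounded morphism gives property 1, and the fact that $M^\sharp$ is a model of $L$ gives property 2. Property 3 follows from the displayed equivalence, since for one-way $j$ a length-$0$ path has the same $j$-successors in $M^\sharp$ as in $M$. ∎

Fix $P$ and $d\geq1$. Let $\Lambda$ consist of the propositional literals over $P$, together with the $i$-literals of $L^-$ built from formulae $\Box_i\chi$ where

- $\chi\in A_{d-1}$, if $i$ is two-way in $L$;
- $\chi\in A_d$, if $i$ is one-way in $L$.

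We keep one representative $\chi$ of least depth from each $L^-$-equivalence class, and finitely many representatives of the Boolean combinations, so that $\Lambda$ is finite. By Lemma 7, if $\ell\in\Lambda$, then $\ell^\sharp$ is equivalent in $L^-$ to a member of $A_d\cup\Lambda$.

**Lemma 9.1** *Work in $L^-$. Let $\kappa$ be satisfiable and grounded, and let $\kappa^*$ be the conjunction of the members of $\Lambda$ entailed by $\kappa$. Then $\kappa^*$ is equivalent to a grounded conjunction, and it entails every member of $A_d$ which $\kappa$ entails.*

*Proof.* Choose a finite subformula-closed $\Sigma\subseteq A_d$ representing all classes of $A_d$, and consider $\kappa^\Sigma=\theta(\kappa,B)$. The conjuncts of $\rho(\kappa)$ and the formulae $\Box_iB_i$ are entailed by $\kappa$. They are also equivalent to members of $\Lambda$, since $B_i\in A_d$ always, and $B_i\in A_{d-1}$ when $i$ is not transitive in $L^-$.

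By (O2), $\kappa^*\models^-\kappa^\Sigma$. This proves the second assertion, as $\kappa^\Sigma$ and $\kappa$ have the same consequences in $A_d$.

It also gives $\kappa^*\equiv\kappa^\Sigma\wedge\kappa^*$, and the latter conjunction is grounded. Indeed, if $\Box_i\chi$ is a factive conjunct of $\kappa^*$, then $\kappa$ entails $\chi\in A_d$, and therefore so does $\kappa^\Sigma$. ∎

**Proof of Theorem 9.** By Lemma 7(3), **S** is a notion of term. Let $\varphi\in A_d$, and let $\kappa$ be a satisfiable stable implicant of $\varphi$. By stability and Lemma 7(2),
$$\kappa\models^-\varphi^\sharp\qquad\text{and}\qquad\kappa\models^-\ell^\sharp\ \text{ for every conjunct }\ell\text{ of }\kappa^*.$$
All these consequences lie, up to equivalence, in $A_d\cup\Lambda$. By Lemma 9.1, $\kappa^*$ entails them too. Hence $\kappa^*$ is equivalent to a stable conjunction, and $\kappa\models\kappa^*\models\varphi$ by Lemma 7(1). As $\Lambda$ is finite, Finiteness and Covering follow as in Theorem 6.

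The conjunctions $\kappa^\Sigma\wedge\kappa^*$ belong to a finite set which can be listed effectively. Groundedness and stability are decidable, and entailment in $L$ reduces to entailment in $L^-$ by Lemma 7. So the prime implicants can be computed.

For Equivalence, let $w$ satisfy $\varphi$ in a model of $L$. Let $\tau$ be the conjunction of the members of $\Lambda$ true at $w$, in order of increasing depth. As in Theorem 6, $\tau$ is grounded in $L^-$, and there it determines the value of every member of $A_d\cup\Lambda$. For each conjunct $\ell$, the formula $\ell^\sharp$ is true at $w$ by Lemma 7(1), and so $\tau\models^-\ell^\sharp$. Thus $\tau$ is a stable implicant of $\varphi$ which holds at $w$, and we apply Covering.

Finally, if $\varphi$ is propositional, then each stable implicant $\kappa$ satisfies $\kappa\models^-\varphi^\sharp\equiv\varphi$. Conservativity therefore follows from Theorem 6. ∎

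### The classification

**Proof of Theorem 11.** The first row is Theorem 9. The second follows from Theorems 4 and 6.

For the third row, **G** satisfies Literality when there are no reflexive or two-way agents, since no literal is then factive. With a reflexive agent, Theorem 3 makes $a\vee b$ a term, which violates Conservativity. With a two-way agent, Theorem 4 applies because Literality implies Closure.

For the last row, first suppose that all agents are in the first column. If $i$ obeys K45 or KD45, then $R_i(u)=R_i(x)$ for all $u\in R_i(x)$. An $i$-literal $m$ is therefore equivalent to $\Box_im$ if it evaluates to true when all its boxes are true, and to $\Diamond_im$ otherwise. So **G** equals **D4**, which is thus adequate.

In the remaining cases, we suppose that **D4** is adequate and derive a contradiction.

*Some agent $i$ is reflexive or two-way.* Apply Lemma 3.1, with the substitution $q\mapsto a\vee b$, to
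$$q\wedge\Box_i(q\to a\vee b)\qquad\text{or}\qquad q\wedge\Diamond_i\Box_{\bar\imath}(q\to a\vee b),$$
respectively. We find that $a\vee b$ or $(a\vee b)\wedge\Diamond_i\top$ is equivalent to a **D4**-term.

Consider four worlds carrying the four valuations of $a,b$, with all other variables false and all relations universal. Every box or diamond formula has the same value at all four worlds. A **D4**-term thus holds at 0, 1, 2 or 4 of them, whereas both our formulae hold at exactly 3.

*No agent is reflexive or two-way, and $i$ obeys K5 or KD5.* Let $\varphi=\Box_ia\vee\Box_ib$ and
$$\tau=\Box_i\bigl((\Box_iq\wedge a)\vee(\Box_i\neg q\wedge b)\bigr).$$
The $i$-successors of a world all see one another, so under $\tau$ they all satisfy the same disjunct. Hence $\tau\models\varphi$. Also, $\varphi$ entails the disjunction of the instances of $\tau$ under $q\mapsto\top$ and $q\mapsto\bot$. By Lemma 3.1, $\varphi$ is equivalent to a **D4**-term.

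Take worlds $u\models a\wedge\neg b$ and $v\models\neg a\wedge b$, with all relations universal on $\{u,v\}$. Add three worlds with a common valuation. Let their sets of $i$-successors be $\{u\}$, $\{v\}$ and $\{u,v\}$, and let them see $\{u,v\}$ for all other agents. A **D4**-term true at the first two of these worlds is true at the third. But $\varphi$ holds at the first two and fails at the third. ∎

### Recognition

**Proof of Theorem 13.** Step 1 is clearly correct, so let $\tau$ be a satisfiable implicant of $\varphi$. Each $\eta$ in Step 3 is grounded, and $\tau\models\eta$ by (O2). An answer **no** is therefore correct.

Conversely, let $\kappa$ be a strictly weaker grounded implicant, and let $w\models\kappa\wedge\neg\tau$. We will choose $t$ to be the type of a $\kappa$-world, and each $C_i$ to consist of types of $i$-successors of $w$. Then (H1) holds for $\psi=\tau\vee t$. Condition (H2) holds by Lemma 6.1(c) and the fact that the $i$-successors of $w$ satisfy $\boxdot_i\beta_i^\kappa$. So Lemma 6.2 gives $\eta\models\varphi$. It remains to make the choice so that $\eta\not\models\tau$.

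*Case 1: $w\models\Box_i\beta_i^\tau$ for all non-Euclidean $i$.* Let $t$ be the type of $w$, and let all $C_i$ be empty. Then $w\models\eta$ by (O2), while $w\not\models\tau$.

*Case 2: $w\not\models\Box_i\beta_i^\tau$ for some non-Euclidean $i$.* Let $C_j=\emptyset$ for $j\neq i$. We construct $C_i$ together with a set $E$ of $B_i$-worlds such that $\beta_i^\tau$ fails somewhere in $E$, and such that $E$ is closed under $R_i$ if $i$ is transitive.

If $i$ is not transitive, choose $u\in R_i(w)$ falsifying $\beta_i^\tau$. Put $E=\{u\}$, and let $C_i$ contain just the type of $u$.

If $i$ is transitive, choose $u\in R_i(w)$ falsifying $\boxdot_i\beta_i^\tau$, with $pr_i(u)$ maximal among such worlds. For each $\chi\in\Sigma_i\setminus pr_i(u)$, choose an $i$-successor of $u$ falsifying $\chi$. Let $Z$ be the set of chosen worlds which falsify $\boxdot_i\beta_i^\tau$, and let $G$ be the set of all $i$-successors of $u$ which satisfy it. Then $G$ is closed under $R_i$. By transitivity and maximality, each $z\in Z$ has the same $i$-profile as $u$.

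For each $z\in Z\cup\{u\}$, add a copy $z'$ with the same valuation, attached to $R_j(z)$ for $j\neq i$. Writing $Z'=\{z':z\in Z\}$, put $R_i(z')=Z'\cup G$, adding $z'$ if $i$ is reflexive. This relation is transitive. It is serial when required, because $\Box_i\bot\in\Sigma$.

An induction on formulae shows that $z'$ has the same type as $z$. For $\Box_i\chi$, we use that $z$ and $u$ have the same profile, and that $Z\cup G\subseteq R_i(u)$ contains a counterexample to every $\chi\in\Sigma_i\setminus pr_i(u)$.

Let $C_i$ be the set of types of worlds in $Z\cup\{u\}$, so that $|C_i|\le|\Sigma|+1$, and put $E=\{u'\}\cup Z'\cup G$. The formula $\boxdot_i\beta_i^\tau$ is equivalent to a Boolean combination of members of $\Sigma$, so it fails at $u'$. Hence $\beta_i^\tau$ fails somewhere in $E$, as required.

Now take a $\tau$-world $y$, and let $t$ be its type. Attach a new world $x$, with the valuation of $y$, to $R_i(y)\cup E$ for agent $i$ and to $R_j(y)$ for each $j\ne i$. Each profile of $x$ is contained in the corresponding profile of $y$, with equality for Euclidean agents. By (O1) and (O2), $x\models\eta$. But $x\not\models\Box_i\beta_i^\tau$, so $\eta\not\models\tau$. This completes the proof of correctness.

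*Space.* Each choice of $t$ and the $C_i$ has polynomial size, and the propositional part of $\rho(\psi)$ is found by entailment tests. For each agent $i$, introduce a fresh agent $i^*$ obeying K. Replace the $i$-literals of $\rho(\psi)$ by
$$\Diamond_{i^*}\psi\wedge\bigwedge_{\chi\in\Sigma_i}(\Box_i\chi\to\Box_{i^*}\Box_i\chi).$$
For Euclidean $i$, also add the conjuncts $\neg\Box_i\chi\to\Box_{i^*}\neg\Box_i\chi$. Let $\eta^\circ$ be the resulting version of $\eta$. It has polynomially many distinct subformulae.

By (O1), each replacement entails the literals it replaces. Conversely, any model of $L$ can be extended so that the replacement holds wherever those literals do. To do this, add disjoint models realizing all profiles of $\psi$-worlds, and give each world satisfying the literals one $i^*$-edge to a witness for (O1).

Since $\rho(\psi)$ occurs only positively in $\eta$, the formulae $\eta$ and $\eta^\circ$ have the same consequences in the original language. Both tests in Step 3 therefore take polynomial space, by Theorem 1.

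*Hardness.* The term $\top$ is a prime implicant of $\varphi$ iff $\varphi$ is valid, so the lower bounds follow from Theorem 1. The results for prime implicates follow by duality. ∎

## References

Aceto, L., Achilleos, A., Anastasiadi, E., Francalanza, A., & Ingólfsdóttir, A. (2024). Complexity results for modal logic with recursion via translations and tableaux. *Logical Methods in Computer Science*, 20(3).

Bienvenu, M. (2009). Prime implicates and prime implicants: From propositional to modal logic. *Journal of Artificial Intelligence Research*, 36.

Bienvenu, M., Fargier, H., & Marquis, P. (2010). Knowledge compilation in the modal logic S5. In *Proceedings of AAAI*.

Blackburn, P., de Rijke, M., & Venema, Y. (2001). *Modal Logic*. Cambridge University Press.

Cialdea Mayer, M., & Pirri, F. (1995). Propositional abduction in modal logic. *Logic Journal of the IGPL*, 3(6).

Darwiche, A., & Marquis, P. (2002). A knowledge compilation map. *Journal of Artificial Intelligence Research*, 17.

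Fang, L., Wang, K., Wang, Z., & Wen, X. (2018). Knowledge compilation in multi-agent epistemic logics. arXiv:1806.10561.

Hales, J., French, T., & Davies, R. (2012). Refinement quantified logics of knowledge and belief for multiple agents. In *Advances in Modal Logic*, 9.

Halpern, J. Y., & Moses, Y. (1992). A guide to completeness and complexity for modal logics of knowledge and belief. *Artificial Intelligence*, 54.

Kracht, M., & Wolter, F. (1991). Properties of independently axiomatizable bimodal logics. *Journal of Symbolic Logic*, 56(4).

Ladner, R. E. (1977). The computational complexity of provability in systems of modal propositional logic. *SIAM Journal on Computing*, 6(3).

Marquis, P. (1991). Extending abduction from propositional to first-order logic. In *Fundamentals of Artificial Intelligence Research*.

Raut, M. K. (2015). Computing theory prime implicates in modal logic. arXiv:1512.08366.
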